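\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Realization of simple refinement monoids]{Finitely presented modules and the realization of simple refinement monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a countable field. We prove that every countable, simple, almost unperforated conical refinement monoid is the monoid of finitely generated projective modules of a simple von Neumann regular $k$-algebra. We also realize all countable dimension groups with torsion having an order-unit, simple or not, as the ordered $K_0$-groups of unit-regular $k$-algebras. The proofs rest on a version of Lewin's Theorem for certain universal localizations of path algebras. It allows us to make a given finitely presented module projective while keeping exact control of $K_0$.
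\end{abstract}
\maketitle

\section{Introduction}

\noindent For a unital ring $R$, let $\V(R)$ be the monoid of isomorphism classes of finitely generated projective right $R$-modules. When $R$ is von Neumann regular, $\V(R)$ is a conical refinement monoid with order-unit $[R]$. Goodearl \cite{GooSurvey} asked which monoids occur in this way. Wehrung \cite{Weh} found conical refinement monoids of cardinality $\aleph_2$ which do not occur. The {\it Realization Problem} asks whether all the countable ones do; see \cite{AraSurvey}.

The positive cones of countable dimension groups are realized by ultramatricial algebras \cite{Ell76,EHS}, and the purely infinite simple monoids were realized by Ara, Goodearl and Pardo \cite{AGP}. The regular algebra of a quiver realizes the graph monoids \cite{AB07}, and Ara, Bosa and Pardo \cite{ABP} solved the problem for finitely generated monoids; see \cite{ABCPV} for recent work using graphs. A stably finite direct limit of finitely generated refinement monoids is cancellative and unperforated \cite{AGtame}. So the stably finite monoids with torsion lie outside the range of these constructions, and for monoids outside this range the known results concern particular examples, such as those in \cite{AGwild}. The closest to ours is due to Goodearl \cite{GooTors}, who embedded an arbitrary countable torsion abelian group into $K_0$ of a simple unit-regular algebra over any countable field. His theorem prescribes a subgroup of $K_0$, and not the ordered group itself.

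In this paper we solve the Realization Problem for all simple monoids which are almost unperforated. The idea comes from the work of Ara and Brustenga \cite{AB10}. Extending a theorem of Lewin \cite{Lew}, they proved that a finitely presented module over the path algebra of a finite quiver has a projective submodule of finite codimension \cite[Theorem 3.14]{AB10}. They used this to describe the modules which are killed in passing from a Leavitt path algebra to the regular algebra of the quiver. Thus the failure of regularity is measured by finite-dimensional modules. In our situation the offending modules cannot be killed by localization, because this would also kill their classes in $K_0$, and these may be the torsion elements that we want to keep. Instead we glue a finite-dimensional module to the given representation, in such a way that the offending module becomes projective. Dimension is blind to torsion, so the gluing does not disturb the torsion in $K_0$.

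\vskip.3cm

All algebras are unital algebras over a field $k$, and $k$ acts centrally on bimodules. Monoids are commutative, and $x\le y$ means that $x+z=y$ for some $z$. A monoid $\M$ is {\it conical} if $x+y=0$ implies $x=y=0$. It is a {\it refinement monoid} if, whenever $x_1+x_2=y_1+y_2$, there are $z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. An element $u$ is an {\it order-unit} if each element is below a multiple of $u$, and $\M\neq0$ is {\it simple} if all its nonzero elements are order-units. We say that $\M$ is {\it stably finite} if $x+y=x$ implies $y=0$, and {\it almost unperforated} if $(n+1)x\le ny$ implies $x\le y$, for all $n\ge1$.

With this terminology, Theorem \ref{thm:simple} states the following. If $k$ is countable, $\M$ is a countable, simple, almost unperforated conical refinement monoid and $0\ne u\in \M$, then
\[
(\V(R),[R])\cong(\M,u)
\]
for some simple regular $k$-algebra $R$. We deduce this from Theorem \ref{thm:elliott}, which does not require simplicity and applies to the dimension groups with torsion studied by Elliott \cite{Ell90}. We do not solve the Realization Problem in general. In particular, the simple monoids which fail to be almost unperforated are not covered; see Remark \ref{rem:limits}.

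The paper is arranged as follows. In Section 2 we introduce our building blocks, which are universal localizations of path algebras, and we prove the analogue of Lewin's Theorem for them. Section 3 contains the gluing construction. In Section 4 we show that refinement leaves enough room to perform the gluing infinitely many times, and we realize the dimension groups with torsion. Simple monoids are treated in Section 5.

\section{Finitely presented modules over the building blocks}

Let $T$ be a finite abelian group, and put
\[
\M_T=\{0\}\cup\{(a,t)\in\Z\oplus T\mid a\ge1\}.
\]
This monoid is generated by the elements $p_t=(1,t)$, with defining relations
\begin{equation}\label{eq:rel}
p_s+p_t=p_0+p_{s+t}\qquad (s,t\in T).
\end{equation}
Indeed, these relations bring each nonzero element to the form $(a-1)p_0+p_t$.

\begin{defi}
Let $e_t$, $t\in T$, be the primitive idempotents of the product algebra $k^T$. We denote by $B_T$ the algebra obtained from $k^T$ by adjoining, for each $j=(s,t)\in T\times T$, a universal isomorphism
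\[
U_j\colon e_sB_T\oplus e_tB_T\longrightarrow e_0B_T\oplus e_{s+t}B_T .
\]
\end{defi}

The four entries of each $U_j$ can be regarded as arrows of a finite quiver with vertex set $T$. Then $B_T$ is the universal localization of the path algebra of this quiver with respect to the maps $U_j$.

\begin{lem}\label{lem:bergman}
The algebra $B_T$ is left and right hereditary, and $[e_tB_T]\mapsto p_t$ defines an isomorphism $\V(B_T)\cong\M_T$.
\end{lem}

\begin{proof}
Path algebras are hereditary, and so are their universal localizations by \cite[Theorem 5.3]{BD}. By \cite[Theorem 5.2]{Ber}, adjoining a universal isomorphism between nonzero finitely generated projective modules $P$ and $Q$ has the sole effect on $\V$ of imposing the relation $[P]=[Q]$. Hence $\V(B_T)$ has the presentation \eqref{eq:rel}.
\end{proof}

Write $B=B_T$ for the rest of this section. For a $T$-graded vector space $Y=\bigoplus_tY_t$ and $j=(s,t)$, put
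\[
Y^j_-=Y_s\oplus Y_t,\qquad Y^j_+=Y_0\oplus Y_{s+t}.
\]
A left $B$-module is the same thing as a $T$-graded space $Y$ together with linear bijections $U_j\colon Y^j_-\to Y^j_+$. The homomorphisms are the graded linear maps commuting with all the $U_j$.

Extensions have an equally explicit description. For left $B$-modules $V$ and $Y$, set
\[
Z(V,Y)=\bigoplus_{j\in T\times T}\Hom_k(V^j_-,Y^j_+).
\]
Given $c=(c_j)\in Z(V,Y)$, let $Y\oplus_cV$ be the graded space $Y\oplus V$ with
\[
U_j(y,v)=(U_jy+c_jv,\;U_jv).
\]
These maps are bijective, so $Y\oplus_cV$ is an extension of $V$ by $Y$. We denote its class by $[c]$. Every extension splits as a sequence of graded spaces. Therefore $c\mapsto[c]$ is a surjection $Z(V,Y)\to\Ext^1_B(V,Y)$, which is additive and natural in both variables.

The next result is the form of Lewin's Theorem that we need. For the algebras $B_T$ it can be proved by completing partial bijections, as in M. Hall's argument for free groups \cite{Hall}.

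\begin{prop}\label{prop:lewin}
Let $L$ be a finitely presented left $B$-module. There exist a finite-dimensional left $B$-module $V$ and a homomorphism $\pi\colon L\to V$ such that
\[
\pi^*\colon\Ext^1_B(V,Y)\longrightarrow\Ext^1_B(L,Y)
\]
is surjective for every left $B$-module $Y$. All the spaces $V_t$ have the same dimension.
\end{prop}

\begin{proof}
For a finite-dimensional graded subspace $W$ of $L$, put
\[
D_j=W^j_-\cap U_j^{-1}(W^j_+).
\]
Say that a graded linear map $f$ from $W$ to a $B$-module is {\it compatible} if $U_jf(w)=f(U_jw)$ for all $j$ and all $w\in D_j$. Imposing these equations on $B\otimes_{k^T}W$, we obtain a module $L_W$ with a universal compatible map $W\to L_W$. The inclusion of $W$ in $L$ induces a homomorphism $\theta\colon L_W\to L$.

Each element of $L^j_-$ lies in $D_j$ once $W$ is large enough. So a graded linear map defined on $L$ is a homomorphism if and only if its restrictions to all the subspaces $W$ are compatible. This says that $L=\varinjlim_W L_W$. Since $L$ is finitely presented, we can fix $W$ and a homomorphism $\iota\colon L\to L_W$ such that $\theta\iota=1_L$.

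Choose a graded space $V\supseteq W$ whose components all have the same finite dimension. Then $\dim V^j_-=\dim V^j_+$, so the injective map $U_j\colon D_j\to V^j_+$ extends to a bijection $V^j_-\to V^j_+$. These bijections make $V$ a $B$-module for which the inclusion $W\to V$ is compatible. Let $\pi_W\colon L_W\to V$ be the induced homomorphism, and put $\pi=\pi_W\iota$.

Now take $c\in Z(L,Y)$. Each $D_j$ is a subspace of both $L^j_-$ and $V^j_-$, and we choose $c'\in Z(V,Y)$ such that $c'_j$ and $c_j$ agree on $D_j$ for all $j$. The map
\[
W\longrightarrow Y\oplus_{(c,-c')}(L\oplus V),\qquad w\longmapsto(0,w,w),
\]
is then compatible. Hence $(\theta,\pi_W)\colon L_W\to L\oplus V$ lifts to this extension, which means that $\theta^*[c]=\pi_W^*[c']$. Applying $\iota^*$ we get $[c]=\pi^*[c']$, as required.
\end{proof}

\begin{remark}
The submodule $K=\ker\pi$ has finite codimension in $L$, and it is projective, exactly as in \cite[Theorem 3.14]{AB10}. In fact, the restriction $\Ext^1_B(L,Y)\to\Ext^1_B(K,Y)$ is zero by the proposition, and it is onto because $B$ is hereditary.
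\end{remark}

\section{Making a module projective}

Let $B$ and $C$ be algebras. A {\it representation of $B$ over $C$} is a $B$-$C$-bimodule $X$ which is finitely generated and projective as a right $C$-module. It induces a monoid homomorphism
\[
\V(X)\colon\V(B)\longrightarrow\V(C),\qquad [P]\longmapsto[P\otimes_BX].
\]
A representation of $B_T$ over $C$ amounts to finitely generated projective right $C$-modules $X_t$ together with $C$-linear isomorphisms $U_j\colon X^j_-\to X^j_+$. In this case $\V(X)(p_t)=[X_t]$.

\begin{lem}\label{lem:lift}
Every monoid homomorphism $\beta\colon\M_T\to\V(C)$ is induced by a representation of $B_T$ over $C$.
\end{lem}

\begin{proof}
Take $X_t$ in the class $\beta(p_t)$. The isomorphisms $U_j$ exist by \eqref{eq:rel}.
\end{proof}

We now modify a representation so that it takes a prescribed module to a projective one. It is essential that the integer $N$ below does not depend on the representation.

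\begin{prop}\label{prop:glue}
Let $M$ be a finitely presented right $B_T$-module. There is an integer $N\ge1$ with the following property. For every algebra $C$, every homomorphism $\beta\colon\M_T\to\V(C)$ and every $y\in\V(C)$, there is a representation $F$ of $B_T$ over $C$ such that $M\otimes_{B_T}F$ is a projective $C$-module and
\[
\V(F)(p_t)=\beta(p_t)+N\beta(p_0)+y\qquad(t\in T).
\]
\end{prop}

\begin{proof}
We write $B=B_T$. Present $M$ as the cokernel of a map $g\colon P_1\to P_0$ between finitely generated projective right modules. Let $K$ and $L$ be the kernel and the cokernel of the dual map $g^*\colon P_0^*\to P_1^*$. Since $B$ is hereditary, $P_0^*=K\oplus P'$, where $0\to P'\to P_1^*\to L\to0$ is a projective resolution. For a left $B$-module $Y$, the space $M\otimes_BY$ is the cokernel of $\Hom_B(P_1^*,Y)\to\Hom_B(P_0^*,Y)$. So there is a natural isomorphism
\begin{equation}\label{eq:transpose}
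M\otimes_BY\cong\Hom_B(K,Y)\oplus\Ext^1_B(L,Y).
\end{equation}
Apply Proposition \ref{prop:lewin} to $L$ to obtain $\pi\colon L\to V$. Let $d$ be the common dimension of the spaces $V_t$, which we may take to be positive, and put
\[
r=6d|T|^2,\qquad N=dr.
\]

Suppose first that $y=0$, and let $X$ be a representation inducing $\beta$. Since $X_t\oplus X_{-t}\cong X_0^2$, each $X^j_+$ is isomorphic to a direct summand of $X_0^3$. Thus the right $C$-module
\[
Z(V,X)\cong\bigoplus_j(X^j_+)^{2d}
\]
is isomorphic to a direct summand of $Z=X_0^r$. Fix a $C$-linear surjection $q\colon Z\to Z(V,X)$, and define
\[
F=X\oplus_c(V\otimes_kZ),\qquad\text{where}\quad c_j(v\otimes z)=q(z)_j(v).
\]
The maps $c_j$ are $C$-linear, so $F$ is a representation of $B$ over $C$. We have $F_t\cong X_t\oplus X_0^{dr}$, which gives the formula for $\V(F)$.

As $B$ is hereditary, there is an exact sequence of right $C$-modules
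\begin{multline*}
\Hom_B(L,V\otimes_kZ)\xrightarrow{\ \partial\ }\Ext^1_B(L,X)\longrightarrow\Ext^1_B(L,F)\\
\longrightarrow\Ext^1_B(L,V\otimes_kZ)\longrightarrow0 .
\end{multline*}
For $z\in Z$, the pullback of $F$ along the map $v\mapsto v\otimes z$ is $X\oplus_{q(z)}V$. Hence $\partial$ sends the homomorphism $l\mapsto\pi(l)\otimes z$ to $\pi^*[q(z)]$. Both $q$ and $\pi^*$ are surjective, and therefore so is $\partial$. Using the finite projective resolution of $L$, we conclude that
\[
\Ext^1_B(L,F)\cong\Ext^1_B(L,V\otimes_kZ)\cong\Ext^1_B(L,V)\otimes_kZ .
\]
This is a projective $C$-module. So is $\Hom_B(K,F)$, being a direct summand of a finite power of $F$. By \eqref{eq:transpose}, $M\otimes_BF$ is projective.

For general $y$, let $S$ be the $B$-module with $S_t=k$ for all $t$ and with every $U_j$ equal to the identity of $k^2$. Take a projective $C$-module $Y$ in the class $y$, and replace $F$ by $F\oplus(S\otimes_kY)$. This adds $y$ to each $\V(F)(p_t)$, and it adds the projective module $(M\otimes_BS)\otimes_kY$ to $M\otimes_BF$.
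\end{proof}

\section{Dimension groups with torsion}

\begin{defi}
An {\it Elliott monoid} is a refinement monoid which is the direct limit of a sequence of finite direct sums of monoids $\M_T$, for finite abelian groups $T$.
\end{defi}

When all the groups $T$ are trivial, these are the positive cones of the countable dimension groups \cite{EHS}. Limits with torsion were studied by Elliott \cite{Ell90}. We shall not need his characterization of them.

Throughout this section $\M$ is an Elliott monoid. It is countable, conical and cancellative, so it is the positive cone of its Grothendieck group $G$. Refinement in $\M$ is equivalent to the Riesz interpolation property and to the Riesz decomposition property of $G$; see \cite[Chapter 2]{GooPOAG}.

We say that $z\in\M$ {\it supports} an element $t\in G$ of finite order if $z+t\ge0$.

\begin{lem}\label{lem:support}
The monoid $\M$ is almost unperforated. Moreover, $z\in\M$ supports an element $t$ of finite order if and only if $t\le nz$ for some $n\ge1$. In particular, the elements supported by $z$ form a subgroup of $G$.
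\end{lem}

\begin{proof}
If $(n+1)x\le ny$ in $\M_T$, then either $x=0$ or the first coordinate of $x$ is smaller than that of $y$. In both cases $x\le y$. Also, if $z\in\M_T$, $t\in T$ and $nz+t\in\M_T$, then either $z\ne0$ or $t=0$, and so $z+t\in\M_T$. These two implications pass to finite direct sums and to direct limits, so they hold in $\M$.

Now let $mt=0$, with $m\ge2$. If $t\le nz$, then $-t=(m-1)t\le(m-1)nz$, and the second implication gives $z+t\ge0$. Conversely, if $-t\le z$, then $t=(m-1)(-t)\le(m-1)z$. The last assertion follows because a set of elements of finite order which contains $0$ and is closed under sums is a subgroup.
\end{proof}

\begin{lem}\label{lem:small}
Suppose that $y\in\M$ supports all the elements of a finite subgroup $H$ of $G$, and let $N\ge1$. Then there is $z\in\M$ which supports all the elements of $H$ and satisfies $Nz\le y$.
\end{lem}

\begin{proof}
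We first show that each $t\in H$ is supported by some $z$ with $2z\le y$. Refining the equality $y+y=(y+t)+(y-t)$, we get elements of $\M$ such that
\[
y=a+c=b+d,\qquad y+t=a+b,\qquad y-t=c+d .
\]
Then $t=a-d\le a$, and $c+t=b\ge0$. By Lemma \ref{lem:support}, $t\le nc$ for some $n\ge1$. Interpolation provides $w$ with $0,t\le w\le a,nc$. Write $w=w_1+\dots+w_n$ with $0\le w_i\le c$. Since also $w_i\le a$, a second interpolation gives $z$ with $w_1,\dots,w_n\le z\le a,c$. We have $t\le nz$ and $2z\le a+c=y$, as claimed.

Repeating this step, we find for each $t\in H$ an element $z_t$ which supports $t$ and satisfies $(N|H|+1)z_t\le y$. The sum $z=\sum_{t\in H}z_t$ supports all of $H$, and
\[
(N|H|+1)\,Nz\le N|H|\,y .
\]
Since $\M$ is almost unperforated, $Nz\le y$.
\end{proof}

Write $\M=\varinjlim(\M_n,\alpha_{n,m})$, where $\M_n=\bigoplus_i\M_{T_{n,i}}$, and put $B_n=\prod_iB_{T_{n,i}}$. By Lemma \ref{lem:bergman} we may identify $\V(B_n)$ with $\M_n$.

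\begin{prop}\label{prop:step}
Let $M$ be a finitely presented right $B_n$-module. There exist $m>n$ and a representation $F$ of $B_n$ over $B_m$ such that $\V(F)=\alpha_{n,m}$ and $M\otimes_{B_n}F$ is projective.
\end{prop}

\begin{proof}
We can treat the factors of $B_n$ separately and take the direct sum of the resulting representations, provided that the argument works for all large $m$. So consider a factor $B_T$, and let $N$ be the integer given by Proposition \ref{prop:glue} for the corresponding component of $M$.

The canonical map $\psi\colon\M_T\to\M$ extends to a group homomorphism $\Z\oplus T\to G$. Thus
\[
\psi(a,t)=ay+\tau(t),
\]
where $y\in\M$ and $\tau\colon T\to G$ is a homomorphism. As $y+\tau(t)=\psi(p_t)\ge0$, the element $y$ supports $\tau(T)$. By Lemma \ref{lem:small}, we can write $y=(N+1)z+y'$, where $z,y'\in\M$ and $z$ supports $\tau(T)$. The formula $\beta(a,t)=az+\tau(t)$ then defines a homomorphism $\beta\colon\M_T\to\M$, and
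\begin{equation}\label{eq:split}
\psi(p_t)=\beta(p_t)+N\beta(p_0)+y'\qquad(t\in T).
\end{equation}
The monoid $\M_T$ is finitely presented. Hence, for all large $m$, both $\beta$ and $y'$ lift to $\M_m$ in such a way that \eqref{eq:split} holds in $\M_m$, with $\alpha_{n,m}$ in place of $\psi$. It remains to apply Proposition \ref{prop:glue} with $C=B_m$.
\end{proof}

We are now in a position to build regular rings. The general shape of the limit, in which a small part carrying the torsion is accompanied by many finite-dimensional representations, is familiar from \cite{Ell90} and \cite{GooTors}. The off-diagonal term in Proposition \ref{prop:glue} is what makes the limit regular, although its terms are not.

\begin{theor}\label{thm:elliott}
Let $k$ be a countable field, and let $\M$ be an Elliott monoid with an order-unit $u$. Then there is a unit-regular $k$-algebra $R$ such that $(\V(R),[R])\cong(\M,u)$.
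\end{theor}

\begin{proof}
Choose $n_0$ such that $u$ lifts to $\M_{n_0}$. We will construct integers $n_0<n_1<\cdots$ and representations $F_l$ of $B_{n_l}$ over $B_{n_{l+1}}$, with $\V(F_l)=\alpha_{n_l,n_{l+1}}$, satisfying the following condition:
\begin{enumerate}
\item[$(*)$] for each $i$ and each finitely presented right $B_{n_i}$-module $M$, the module $M\otimes F_i\otimes\dots\otimes F_l$ is projective for some $l\ge i$.
\end{enumerate}
Fix an enumeration $l\mapsto(i(l),h(l))$ of the pairs of nonnegative integers, with $i(l)\le l$. Each $B_n$ is countable, so as soon as $n_i$ is chosen we can list the finitely presented right $B_{n_i}$-modules, up to isomorphism, as $M_{i,0},M_{i,1},\dots$. At step $l$ we obtain $n_{l+1}$ and $F_l$ by applying Proposition \ref{prop:step} to the finitely presented $B_{n_l}$-module
\[
M_{i(l),h(l)}\otimes F_{i(l)}\otimes\dots\otimes F_{l-1}.
\]
This ensures $(*)$.

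Let $P_0$ be a finitely generated projective $B_{n_0}$-module whose class lifts $u$. Put
\[
P_{l+1}=P_l\otimes F_l,\qquad R_l=\End_{B_{n_l}}(P_l),\qquad R=\varinjlim R_l,
\]
the connecting maps being $f\mapsto f\otimes1$. The monoid $\V(R_l)$ is identified with the set of elements of $\M_{n_l}$ lying below a multiple of $[P_l]$. Under these identifications, the connecting maps induce the restrictions of the maps $\alpha_{n_l,n_{l+1}}$. Since $\V$ commutes with direct limits and $u$ is an order-unit, we get $(\V(R),[R])\cong(\M,u)$.

Let $f\in R_i$, and choose $l$ as in $(*)$ for the module $\coker f$. By right exactness of the tensor product, the image $f'$ of $f$ in $R_{l+1}$ has projective cokernel. So the image of $f'$ is a direct summand of $P_{l+1}$. It is then projective, and hence $\ker f'$ is a direct summand too. It follows that $f'=f'hf'$ for some $h\in R_{l+1}$. Thus $R$ is regular. It is unit-regular because $\V(R)$ is cancellative \cite[Theorem 4.5]{GooVNRR}.
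\end{proof}

\section{Simple refinement monoids}

The following dichotomy is known; compare \cite{AP}, where cancellation is obtained under a weaker comparability condition. We give a proof for the reader's convenience. Recall that in a refinement monoid, $x\le ny$ implies that $x$ is a sum of $n$ elements below $y$.

\begin{lem}\label{lem:dich}
Let $\M$ be a simple, almost unperforated conical refinement monoid. If $\M$ is stably finite, then it is cancellative. Otherwise $\M\setminus\{0\}$ is a group.
\end{lem}

\begin{proof}
Suppose that $x+y=x$ with $y\ne0$, so that all multiples of $y$ are below $x$. Given $a$ and $b\ne0$, choose $n$ with $x\le nb$. By simplicity $(n+1)a$ is below a multiple of $y$. Hence $(n+1)a\le nb$, and $a\le b$. Applying this to $2a$, we see that every equation $a+w=b$ is solvable in the semigroup $\M\setminus\{0\}$, which is therefore a group.

Assume now that $\M$ is stably finite. If $\M$ has an atom $p$, then every element is a multiple of $p$, and $\M\cong\Z^+$. So assume that there are no atoms. Each nonzero $a$ is then a sum of two nonzero elements, and these have a nonzero common lower bound by simplicity and refinement. Using this twice, we find $e\ne0$ with $3e\le a$.

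Let $a+c=b+c$. If $a=0$ then $b=0$, so suppose that $a\ne0$. The element $c$ is a sum of elements below $e$. Cancelling them one at a time, we reduce to the case where $c\ne0$ and $3c\le a$. By refinement,
\[
a=d+a_1,\qquad b=d+b_1,\qquad c=a_1+c_1=b_1+c_1 .
\]
Thus $3c\le c+d$. Stable finiteness shows that $d\ne0$, so $c\le md$ for some $m$. By induction $c+2nc\le c+nd$ for all $n$, whence $2nc\le(n+m)d$. Taking $n=m+1$ and using almost unperforation, we get $c\le d$. In particular $d=d'+c_1$ for some $d'$, and then $a=d'+c=b$.
\end{proof}

\begin{prop}\label{prop:simple}
A countable, simple, stably finite, almost unperforated conical refinement monoid $\M$ is an Elliott monoid.
\end{prop}

\begin{proof}
By Lemma \ref{lem:dich}, $\M$ is the positive cone of an ordered group $G$. We claim that $nx>0$ implies $x>0$, for $x\in G$ and $n\ge1$. Write $x=a-b$ and $na=nb+e$, with $a,b,e\in\M$ and $e\ne0$. Choose $m\ge1$ with $b\le me$. Then $(mn+1)b\le mna$, so $b\le a$, and the claim follows.

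Let $\ol G$ be the quotient of $G$ by its torsion subgroup, ordered by the image of $\M$. By the claim, $x>0$ in $G$ if and only if $\ol x>0$ in $\ol G$, and $\ol G$ is unperforated. Any equality $\ol a+\ol b=\ol c+\ol d$ between nonzero positive elements lifts to $\M$, after changing $d$ by a torsion element. So the cone of $\ol G$ has refinement. Therefore $\ol G$ is a countable simple dimension group, and by \cite{EHS} it is the limit of a sequence
\[
A_n\colon\Z^{r_n}\longrightarrow\Z^{r_{n+1}}
\]
of positive maps between simplicial groups. As usual, we may discard the basis vectors which vanish in the limit, and those outside the support of the images of a fixed order-unit. Simplicity then allows us to telescope the sequence so that all entries of all the matrices $A_n$ are strictly positive.

Lift the canonical maps $\Z^{r_n}\to\ol G$ to homomorphisms $\lambda_n\colon\Z^{r_n}\to G$. Choose finite subgroups $T_1\subseteq T_2\subseteq\cdots$ whose union is the torsion subgroup of $G$, and such that $\lambda_n-\lambda_{n+1}A_n$ takes values in $T_{n+1}$. Order $G_n=\Z^{r_n}\oplus T_n$ by the cone
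\[
\M_n=\M_{T_n}\oplus(\Z^+)^{r_n-1},
\]
where $T_n$ is attached to the first coordinate. Define
\begin{align*}
G_n&\longrightarrow G_{n+1},&(v,t)&\longmapsto(A_nv,\;t+\lambda_nv-\lambda_{n+1}A_nv),\\
G_n&\longrightarrow G,&(v,t)&\longmapsto\lambda_nv+t .
\end{align*}
These maps are compatible. If $(v,t)$ is a nonzero element of $\M_n$, then all coordinates of $A_nv$ are strictly positive. So the maps are positive as well.

The induced map $\varinjlim G_n\to G$ is an isomorphism on the torsion subgroups and on the quotients by them. Hence it is an isomorphism of groups. Finally, an element $x>0$ of $G$ has the form $\lambda_nv+t$ for some large $n$, where $t\in T_n$ and all coordinates of $v$ are strictly positive. Such a pair $(v,t)$ lies in $\M_n$. Thus $\M=\varinjlim\M_n$.
\end{proof}

We can now prove our main result.

\begin{theor}\label{thm:simple}
Let $k$ be a countable field. Let $\M$ be a countable, simple, almost unperforated conical refinement monoid, and let $0\ne u\in\M$. Then there is a simple von Neumann regular $k$-algebra $R$ such that
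\[
(\V(R),[R])\cong(\M,u).
\]
If $\M$ is stably finite, then $R$ is unit-regular.
\end{theor}

\begin{proof}
If $\M$ is stably finite, we obtain $R$ from Proposition \ref{prop:simple} and Theorem \ref{thm:elliott}. Each nonzero ideal of $R$ contains a nonzero idempotent $e$. As $[eR]$ is an order-unit of $\V(R)$, we have $ReR=R$. So $R$ is simple.

Otherwise $\M\setminus\{0\}$ is a countable abelian group, by Lemma \ref{lem:dich}. It is proved in \cite{AGP} that any countable abelian group with any distinguished element is isomorphic to $(K_0(R),[R])$ for a purely infinite simple regular $k$-algebra $R$. It is also proved there that, for such a ring, $\V(R)\setminus\{0\}$ is a group isomorphic to $K_0(R)$. This settles the remaining case.
\end{proof}

In terms of $K$-theory, the stably finite case reads as follows. An ordered group is {\it strictly unperforated} if $nx>0$ implies $x>0$, for all $n\ge1$.

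\begin{cor}
Let $k$ be a countable field, and let $(G,u)$ be a nonzero countable, simple, strictly unperforated ordered group with order-unit. Then $(G,u)\cong(K_0(R),[R])$, as ordered groups, for some simple unit-regular $k$-algebra $R$ if and only if $G$ has the Riesz interpolation property.
\end{cor}

\begin{proof}
If $R$ is unit-regular, the positive cone of $K_0(R)$ is the refinement monoid $\V(R)$, so interpolation is necessary. Conversely, suppose that $G$ has interpolation. If $(n+1)x\le ny$ with $x>0$, then $n(y-x)>0$, and so $x\le y$. Thus Theorem \ref{thm:simple} applies to $G^+$.
\end{proof}

\begin{cor}
Let $A$ be a separable, simple, unital C*-algebra of real rank zero which absorbs the Jiang--Su algebra tensorially. Then $(\V(A),[A])\cong(\V(R),[R])$ for some simple regular $\Q$-algebra $R$.
\end{cor}

\begin{proof}
The monoid $\V(A)$ is countable, simple and conical. It has refinement by Zhang's theorem \cite{Zha}, and it is almost unperforated by R{\o}rdam's theorem \cite{Ror}. Apply Theorem \ref{thm:simple}.
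\end{proof}

\begin{remark}\label{rem:limits}
Almost unperforation is used in an essential way. Proposition \ref{prop:glue} adds many copies of $X_0$ to every $X_t$, and this tends to make any difference of positive dimension into a positive class. We do not know whether a simple refinement monoid which is not almost unperforated can be realized. The countability of $k$ is used only to obtain condition $(*)$, and we do not know whether Theorem \ref{thm:simple} holds over uncountable fields.
\end{remark}

\end{document}
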